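\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
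\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Fitting ideals of class groups of real abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{class groups, Fitting ideals, cyclotomic units, $p$-adic $L$-functions}
\subjclass[2020]{11R29, 11R18, 11R23}

\begin{document}

\begin{abstract}
Let $K$ be a real abelian field with Galois group $G$.
We determine the Fitting ideal over $\Z_p[G]$ of the $p$-class group of $K$, for every prime $p$ and with no restriction on the degree or the conductor.
It is the product of a $p$-adic $L$-value and an ideal of minors attached to the units.
For odd $p$, away from the component of the trivial character, we give a closed formula in cyclotomic units, and we extend it to all higher Fitting ideals.
Besides the annihilators of Thaine and Rubin, the formula has one new term for each ramified prime.
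\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The class number of a real abelian field is, up to explicit factors, the index of the circular units in the full unit group.
A basic problem is to refine this formula so that it takes the Galois action into account.
The natural invariant for this purpose is the Fitting ideal of the class group over the group ring.

For minus parts, the corresponding problem is well understood.
Kurihara and Miura \cite{KM11} solved it for abelian fields away from $2$, answering a question of Mazur and Wiles.
For CM-extensions of totally real fields there are formulas of Dasgupta--Kakde \cite{DK23}, Atsuta--Kataoka \cite{AK23} and Popescu--Yin \cite{PY26}.

Much less is known for real fields.
If $p$ does not divide the degree, the Fitting ideal of the $p$-class group is given by the Gras conjecture, proved by Mazur--Wiles \cite{MW84} and Greither \cite{Gre92}.
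Thaine \cite{Tha88} and Rubin \cite{Rub87} constructed annihilators from circular units.
Cornacchia and Greither \cite{CG98} determined the Fitting ideal when the conductor is a prime power, and Greither and Ku\v{c}era \cite{GKu04} studied cyclic fields of prime power degree.
The most general formula that we know is due to Burns, Kurihara and Sano \cite{BKS16}, and it refines work of Ohshita \cite{Ohs13}.
For $p$ odd and $\chi$ a non-trivial character of order prime to $p$, it describes all Fitting ideals of the $\chi$-component, {\it provided that $\chi(v) \neq 1$ for every ramified prime $v$}.
Without this proviso, their result concerns a Selmer module in place of the class group.

In this paper we treat all real abelian fields and all primes.
The first result (Theorem \ref{thm:A}) is a determinantal formula for the initial Fitting ideal, which includes $p = 2$ and the trivial character.
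The second (Theorems \ref{thm:B} and \ref{thm:C}) is a closed formula for $p$ odd and $\chi \neq 1$, which removes the hypothesis of \cite{BKS16}.
As an application, we show that the formulas known in the special cases become false in general (Theorem \ref{thm:D}).
We now state these results.

\subsection{The general formula}\label{ss:intro1}

We fix a prime $p$ and embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_p$.
Let $K/k$ be a finite abelian extension of totally real fields, the main case being $k = \Q$.
We put
\[
G = \Gal(K/k), \quad R = \Z_p[G], \quad Q = \Q_p[G], \quad
A = \Cl_K \otimes \Z_p, \quad E = \OO_K^{\times} \otimes \Z_p.
\]
For a subgroup $H \subset G$, let $\nu_H$ be the sum of its elements and $e_H = \nu_H / \# H$.
For a character $\psi$ of $G$, let $e_{\psi}$ be its idempotent.

Let $S$ be the set of finite primes of $k$ which divide $p$ or ramify in $K$.
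Let $L_{p, S}(s, \psi)$ be the $p$-adic $L$-function with the Euler factors at $S$ removed.
We write $L^*_{p, S}(1, \psi)$ for its value at $s = 1$ if $\psi \neq 1$, and for its residue there if $\psi = 1$.
We put
\[
\theta = 2^{-[k : \Q]} \sum_{\psi} L^*_{p, S}(1, \psi) e_{\psi}.
\]

Let $U_v$ be the pro-$p$ completion of $\prod_{w \mid v} \OO_{K_w}^{\times}$, and $U = \bigoplus_{v \in S} U_v$.
We assume Leopoldt's conjecture for $K$ and $p$, which says that $E \to \bigoplus_{v \mid p} U_v$ is injective.
For $k = \Q$ this is a theorem of Brumer \cite{Bru67}.
Then $M = U/E$ has $\Z_p$-rank one.
We define
\[
\bn : M \to Q, \qquad \bn(u) = \log_p (N_{K/\Q} u_p) \, e_G,
\]
where $u_p$ is the component of $u$ above $p$.
The kernel of $\bn$ is the torsion subgroup of $M$.
The invariant map of the id\`ele class group induces a homomorphism
\[
\inv : H^2(G, M) \to \Q_p/\Z_p
\]
(see \S \ref{ss:RW}).

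We take a resolution
\[
F_3 \xrightarrow{d_3} F_2 \xrightarrow{d_2} F_1 \xrightarrow{d_1} R \to \Z_p \to 0, \qquad F_i = R^{r_i},
\]
of the augmentation map.
Let $D_i$ be the matrix of $d_i$, acting on row vectors.
A $2$-cochain with values in $M$ is then an element of $\Hom_R(F_2, M) = M^{r_2}$.
By a character of $M$ we mean a $\Z_p$-linear map $\xi : M \to \Q_p/\Z_p$.
It corresponds to the $R$-linear map
\[
\hat{\xi} : M \to Q/R, \qquad \hat{\xi}(u) = \sum_{\sigma \in G} \xi(\sigma^{-1} u) \sigma.
\]

\begin{defn}\label{defn:R}
We choose
\begin{itemize}
\item generators $u_1, \dots, u_l$ of the $R$-module $M$;
\item finitely many characters $\gamma_j$ of $M$ which separate its torsion elements;
\item characters $\xi_1, \dots, \xi_{r_2}$ of $M$ such that $\sum_j \xi_j(z_j) = \inv(z)$ for every $2$-cocycle $z = (z_j)$.
\end{itemize}
Let $\Gamma$ and $\Xi$ be lifts to $Q$ of the matrices $(\hat{\gamma}_j(u_i))_{i,j}$ and $(\hat{\xi}_j(u_i))_{i,j}$, with $\Xi D_2 = 0$.
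Let $D_2^+$ be a matrix over $Q$ with $D_2 D_2^+ D_2 = D_2$.
We define $\cR$ as the $R$-submodule of $Q$ generated by those minors of
\[
\begin{pmatrix}
\Gamma & \Xi & (\bn(u_i))_i \\
0 & D_3 & 0 \\
0 & D_2^+ & D_1
\end{pmatrix}
\]
which involve all of the last $r_1$ rows and all of the last $r_2 + 1$ columns.
\end{defn}

These choices are always possible (Lemma \ref{lem:choices}).

\begin{thm}\label{thm:A}
Suppose that $k = \Q$, or that $p$ is odd and Leopoldt's conjecture holds for $K$ and $p$.
Then
\[
\Fitt_R(A) = \theta \, \cR.
\]
\end{thm}

For $k = \Q$ the theorem is unconditional, and letting $p$ vary gives $\Fitt_{\Z[G]}(\Cl_K)$.
Together with \cite{KM11}, it determines the Fitting ideal of the class group of every abelian field, real or imaginary, over $\Z[1/2][G]$.
One may view $\cR$ as an equivariant form of the inverse of the $p$-adic regulator.

\begin{eg}
Let $G = \langle \sigma \rangle$ be cyclic.
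We may take $D_1 = D_3 = \sigma - 1$, $D_2 = \nu_G$ and $D_2^+ = e_G / \# G$.
Then $\cR$ is generated by the minors of
\[
\begin{pmatrix}
\Gamma & (\sigma - 1) \Xi - (\bn(u_i))_i / \# G \\
0 & (\sigma - 1)^2
\end{pmatrix}
\]
which involve the last column.
\end{eg}

The proof is given in \S \ref{sec:general}.
Class field theory gives $A = X/M$, where $X$ is the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$.
The main conjecture controls a module of Ritter and Weiss \cite{RW02} which contains $X$.
We combine a presentation of that module with a resolution of $\Z_p$.
Greither and Kurihara \cite{GK15} used such resolutions for Iwasawa modules, and Kataoka \cite{Kat20} developed their method into the theory of shifted Fitting ideals.
The new difficulty is that the resulting presentation of $A$ depends on the position of $M$ inside $X$.
We show that its maximal minors depend on this position only through $\bn$ and $\inv$.

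\subsection{A closed formula in cyclotomic units}\label{ss:intro2}

Let $k = \Q$ and let $p$ be odd.
Let $\Delta$ be the prime-to-$p$ part of $G$.
For a character $\chi$ of $\Delta$, we write $R^{\chi}$ for the corresponding local factor of $R$, and $(-)^{\chi}$ for $\chi$-components.
We write unit groups additively.

Put $\zeta_n = e^{2 \pi i / n}$.
We regard each character $\psi$ of $G$ as a primitive Dirichlet character, of conductor $f_{\psi}$.
The {\it primitive cyclotomic element} $\eta \in E \otimes \Q_p$ is defined by $e_G \eta = 0$ and
\[
e_{\psi} \eta = \frac{1}{\# G} \sum_{a \in (\Z/f_{\psi})^{\times}} (1 - \zeta_{f_{\psi}}^a) \otimes \psi(a)^{-1} \qquad (\psi \neq 1).
\]

For a prime number $v$, let $I_v \subset G$ be its inertia group and $\varphi_v \in G$ an arithmetic Frobenius.
We put $\nu_v = \nu_{I_v}$ and $e_v = e_{I_v}$.
As in Sinnott \cite{Sin80}, we consider the fractional ideals
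\[
\fu_v = (\nu_v, \, 1 - e_v \varphi_v^{-1}), \qquad \fu_J = \prod_{v \in J} \fu_v \quad (J \subset S).
\]

Next we attach a logarithm $\cL_v$ to each $v \in S$.
For $v \neq p$, put
\[
h_v = 1 - v e_v \varphi_v^{-1}.
\]
There is an isomorphism $U_v \simeq \fu_v / h_v R$, which amounts to a discrete logarithm modulo the primes above $v$.
We choose any $R$-linear lift
\[
\cL_v : E \to \fu_v
\]
of the composite $E \to U_v \simeq \fu_v / h_v R$ (see Lemma \ref{lem:tame}).

For $v = p$, let $n_{\psi}$ be the least common multiple of $f_{\psi}$ and the primes in $S \setminus \{p\}$.
Put $\tau(\psi) = \sum_{a \in (\Z/n_{\psi})^{\times}} \psi(a)^{-1} \zeta_{n_{\psi}}^a$.
We define $\cL_p$ on $U_p$, and hence on $E$, by
\[
\psi(\cL_p(u)) = \Big( 1 - \frac{\psi(p)}{p} \Big) \frac{1}{\tau(\psi)} \sum_{\sigma \in G} \psi(\sigma)^{-1} \log_p(\sigma u).
\]

\begin{thm}\label{thm:B}
Let $K$ be a real abelian field, $p$ an odd prime, and $\chi \neq 1$.
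Then
\[
\Fitt_{R^{\chi}}(A^{\chi})
= \Big( \sum_{\phi \in \Hom_R(E, R)} \fu_S \, \phi(\eta) + \sum_{v \in S} \fu_{S \setminus \{v\}} \, \cL_v(\eta) \Big)^{\chi}.
\]
\end{thm}

For the higher Fitting ideals we use auxiliary split primes, as in \cite{BKS16}.
Let $\Sigma$ be a set of $i$ prime numbers outside $S$ which split completely in $K$.
Let $E_{\Sigma}$ be the group of $\Sigma$-units of $K$, tensored with $\Z_p$.
We choose one prime of $K$ above each member of $\Sigma$, and elements $\varpi_1, \dots, \varpi_i \in E_{\Sigma} \otimes \Q_p$ having these primes as divisors.
We put
\[
\eta_{\Sigma} = \eta \wedge \varpi_1 \wedge \dots \wedge \varpi_i.
\]
We define $\cL_v$ on $E_{\Sigma}$ in the same way as on $E$, and put $\cL_J = \bigwedge_{v \in J} \cL_v$.

\begin{thm}\label{thm:C}
In the situation of Theorem \ref{thm:B}, for every $i \geq 0$ we have
\[
\Fitt_{i, R^{\chi}}(A^{\chi})
= \Big( \sum_{\Sigma} \sum_{J} \sum_{\Phi} \fu_{S \setminus J} \cdot (\cL_J \wedge \Phi)(\eta_{\Sigma}) \Big)^{\chi}.
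\]
Here $\Sigma$ runs over the sets as above, $J$ over the subsets of $S$ with $\# J \leq i + 1$, and $\Phi$ over $\bigwedge_R^{i + 1 - \# J} \Hom_R(E_{\Sigma}, R)$.
\end{thm}

Theorem \ref{thm:B} is the case $i = 0$.
Suppose that $\chi(v) \neq 1$ for every ramified $v$.
Then each $\fu_v^{\chi}$ is principal, generated by $1 - e_v \varphi_v^{-1}$ if $v$ is ramified and by $1$ otherwise.
The terms with $J \neq \emptyset$ are then redundant, and what remains is the formula of \cite{BKS16} without its $T$-modification.
For $\chi = 1$ or $p = 2$ we do not obtain a closed form, and the answer is the one in Theorem \ref{thm:A}.

The proof is given in \S \ref{sec:closed}.
We find a submodule of $U^{\chi}$ of projective dimension at most one whose quotient is a direct sum of explicit finite cyclic modules, one for each $v \in S$.
A comparison of this kind was made by Atsuta and Kataoka \cite{AK23} for the local modules which occur in the minus part.
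There the Fitting ideal is a single product of local ideals.
Here the units have rank one, and this produces the second sum in Theorem \ref{thm:B}.

\subsection{Circular units and Fitting ideal}\label{ss:intro3}

Let $C \subset E$ be the $\Z_p$-span of Sinnott's circular units.
For $\chi \neq 1$, the module $(\fu_S \eta)^{\chi}$ lies in $C^{\chi}$ (see \S \ref{sec:appl}).
So the first sum in Theorem \ref{thm:B} lies in the {\it Thaine--Rubin ideal}
\[
\fT^{\chi} = \sum_{\phi \in \Hom_R(E, R)} \phi(C^{\chi}).
\]
One might hope that $\fT^{\chi}$ is the whole Fitting ideal.
In view of \cite{CG98}, one might also hope that $A^{\chi}$ has the same Fitting ideal as the Pontryagin dual $(E^{\chi}/C^{\chi})^{\vee}$.
(In \cite{CG98} the group $G$ is cyclic, so the dual plays no role.)
Both statements are false.

\begin{thm}\label{thm:D}
Let $F$ be a real quadratic field with character $\chi$, and let $p$ be an odd prime not dividing its class number.
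For each $t \geq 1$ there are infinitely many real abelian fields $K \supset F$ with $\Gal(K/F) \simeq (\Z/p)^t$ such that the following hold.
\begin{itemize}
\item[(i)] $\fT^{\chi} \subsetneq \Fitt_{R^{\chi}}(A^{\chi})$.
\item[(ii)] If $t \geq 3$, then $\Fitt_{R^{\chi}}(A^{\chi}) \neq \Fitt_{R^{\chi}}((E^{\chi}/C^{\chi})^{\vee})$.
\end{itemize}
\end{thm}

\section{Fitting ideals and determinants}\label{sec:alg}

In this section $R$ denotes $\Z_p[G]$ or one of its direct factors, and $Q = R[1/p]$.
We write $N_{\Q} = N \otimes \Q_p$.

\subsection{Ideals attached to kernels}

A {\it lattice} is a finitely generated $R$-module without $\Z_p$-torsion.
We put $L^* = \Hom_R(L, R)$.
Since $\Hom_R(-, R) \simeq \Hom_{\Z_p}(-, \Z_p)$, every lattice $L$ is reflexive and satisfies
\begin{equation}\label{eq:Ext}
\Ext^1_R(L, R) = 0.
\end{equation}

\begin{lem}\label{lem:gens}
Let $\phi_1, \dots, \phi_t$ be linear forms on a $Q$-module, with no common kernel.
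Let $L$ be the lattice of elements on which all $\phi_i$ take values in $R$.
Then the $\phi_i$ generate $L^*$.
\end{lem}

\begin{proof}
The cokernel of $(\phi_i) : L \hookrightarrow R^t$ is a lattice, so \eqref{eq:Ext} applies.
\end{proof}

\begin{defn}
Let $T : Q^a \to Q^b$ be surjective, and let $L$ be a lattice which spans $\Ker T$.
We define $\cD(T, L)$ as the $R$-submodule of $Q$ generated by the determinants of the maps
\[
(\phi_1, \dots, \phi_{a - b}, T) : Q^a \to Q^a,
\]
where the $\phi_i$ are linear forms on $Q^a$ with $\phi_i(L) \subset R$.
\end{defn}

Such a determinant depends only on the restrictions of the $\phi_i$ to $L$, because a form which vanishes on $L$ factors through $T$.
The ideal $\cD(T, L)$ does not change if we compose $T$ on either side with an automorphism of determinant $\pm 1$ and transport $L$ accordingly.

The next observation is standard in the theory of Rubin--Stark elements (cf.\ \cite{BKS16}).

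\begin{lem}\label{lem:minors}
If $T : R^a \to R^b$ has finite cokernel, then $\Fitt_R(\Cok T) = \cD(T, \Ker T)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gens} and multilinearity, we may take the $\phi_i$ among the coordinate functions.
The determinants are then the maximal minors of $T$, up to sign.
\end{proof}

\subsection{Determinant forms}

Suppose that a module $V$ over a commutative ring $R$ has a resolution
\[
0 \to R^n \xrightarrow{B} R^{n + r} \xrightarrow{q} V \to 0.
\]
The {\it determinant form} $\delta : \bigwedge^r V \to R$ sends $q(w_1) \wedge \dots \wedge q(w_r)$ to the determinant of the matrix obtained by appending the rows $w_1, \dots, w_r$ to $B$.
It becomes an isomorphism over the total ring of fractions.
By changing the resolution, we may multiply $\delta$ by any unit.

\begin{lem}\label{lem:shift}
Let $N$ be a finite $R$-module with a square presentation matrix of determinant $\vartheta$.
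Let $V$ be as above, and let $b : V \to N$ be a homomorphism whose kernel $L$ is a lattice.
If $x \in \bigwedge^r L_{\Q} = \bigwedge^r V_{\Q}$ satisfies $\delta(x) \in \vartheta R^{\times}$, then
\[
\Fitt_R(\Cok b) = \Big\{ \Phi(x) \Bigm| \Phi \in \bigwedge\nolimits^r L^* \Big\}.
\]
\end{lem}

\begin{proof}
We obtain a presentation $T$ of $\Cok b$ by stacking a lift of $bq$ on the presentation matrix of $N$.
The kernel of $T$ projects isomorphically onto $L' = \Ker(bq) \subset R^{n + r}$.
By Lemma \ref{lem:minors}, the Fitting ideal is generated by the elements $\vartheta \det(\phi_1, \dots, \phi_{n + r})$ with $\phi_i \in L'^*$.

By \eqref{eq:Ext}, we have $L' \simeq B(R^n) \oplus L$.
We may therefore take each $\phi_i$ to be a coordinate of $R^n$ or an element of $L^*$.
The determinant vanishes unless each of the $n$ coordinates occurs exactly once.
In that case it equals $\pm \Phi(x) / \delta(x)$, where $\Phi$ is the exterior product of the other $r$ forms.
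\end{proof}

\begin{lem}\label{lem:height1}
Let $\Lambda$ be a direct factor of $\Z_p[[H \times \Z_p]]$, with $H$ finite abelian.
Let $V$ be a $\Lambda$-module with a resolution as above, with $r = 1$.
Let $\pi : V \to \Lambda$ be a homomorphism whose kernel $N$ and cokernel $N'$ are finitely generated over $\Z_p$.
Then $\delta = \Theta \pi$ for an invertible element $\Theta$ of the total ring of fractions, and for each prime $\fq$ of height one:
\begin{itemize}
\item[(a)] if $p \in \fq$, then $\Theta$ is a unit of $\Lambda_{\fq}$;
\item[(b)] if $p \notin \fq$, then $\Theta$ has valuation $\len N_{\fq} - \len N'_{\fq}$.
\end{itemize}
These conditions determine $\Theta$ up to $\Lambda^{\times}$.
\end{lem}

\begin{proof}
Both $\delta$ and $\pi$ are generically isomorphisms, so $\Theta$ exists.
If $p \in \fq$, then $N_{\fq} = N'_{\fq} = 0$.
Hence $V_{\fq}$ is free, and both maps are isomorphisms at $\fq$.
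If $p \notin \fq$, then $\Lambda_{\fq}$ is a discrete valuation ring and $N_{\fq}$ is the torsion submodule of $V_{\fq}$.
The images of $\delta$ and $\pi$ are then the Fitting ideals of $N_{\fq}$ and $N'_{\fq}$.
The last assertion holds because $\Lambda$ is Cohen--Macaulay.
\end{proof}

\section{Fitting ideals of real class groups}\label{sec:general}

In this section we prove Theorem \ref{thm:A}, with the notation of \S \ref{ss:intro1}.
Reciprocity maps are normalized by the arithmetic Frobenius.

\subsection{Review of the module of Ritter and Weiss}\label{ss:RW}

Let $k_S$ be the maximal totally real extension of $k$ unramified outside $S$.
For an abelian extension $K'/k$ inside $k_S$, let $X_{K'}$ be the maximal abelian pro-$p$ quotient of $\Gal(k_S/K')$.
Let $Y_{K'}$ be the module of $\Gal(k_S/K')$-coinvariants of the augmentation ideal of $\Z_p[[\Gal(k_S/k)]]$.
Group homology gives an exact sequence
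\begin{equation}\label{eq:XY}
0 \to X_{K'} \to Y_{K'} \xrightarrow{\pi} \Z_p[[\Gal(K'/k)]] \to \Z_p \to 0,
\end{equation}
in which $g \in X_{K'}$ is sent to $g - 1$.
For $K' \subset K''$, the module $Y_{K'}$ is the module of coinvariants of $Y_{K''}$.

We put $X = X_K$ and $Y = Y_K$.
Class field theory gives an exact sequence
\begin{equation}\label{eq:CFT}
0 \to M \to X \to A \to 0.
\end{equation}
Let $C_K$ be the id\`ele class group of $K$.
We fix a homomorphism $j : F_1 \to Y$ with $\pi j = d_1$.
Then $\alpha = j d_2 : F_2 \to X$ is a $2$-cocycle.

The following is well known.
We include the proof because the normalization in (ii) matters.

\begin{prop}\label{prop:Y}
Assume Leopoldt's conjecture for $K$ and $p$.
\begin{itemize}
\item[(i)] For every subgroup $H \subset G$, the reciprocity map induces isomorphisms $\hat{H}^i(H, C_K) \otimes \Z_p \simeq \hat{H}^i(H, X)$.
In particular we obtain an isomorphism $\inv : H^2(G, X) \simeq \frac{1}{\# G} \Z_p / \Z_p$.
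\item[(ii)] We have $\inv(\alpha) = 1/\# G$.
\item[(iii)] The kernel of any surjection $R^{n + 1} \to Y$ is free of rank $n$.
\end{itemize}
\end{prop}

The map $\inv$ of \S \ref{ss:intro1} is the composite of the map in (i) with $H^2(G, M) \to H^2(G, X)$.

\begin{proof}
(i)
Since $K$ is totally real, the kernel of $C_K \to \Gal(K^{\mathrm{ab}}/K)$ is uniquely divisible \cite[Chapter IX]{AT}.
The group $X$ is the quotient of the pro-$p$ part of $\Gal(K^{\mathrm{ab}}/K)$ by the image of
\[
U' = \prod_{v \notin S, \ v \nmid \infty} U_v \times \prod_{w \mid \infty} (\{\pm 1\} \otimes \Z_p).
\]
This module is cohomologically trivial, since the places involved are unramified.
The kernel of the reciprocity map on $U \times U'$ is the image of $E$.
By Leopoldt's conjecture it meets $U'$ trivially.
This proves (i).

(ii)
The class of $\alpha$ depends neither on $j$ nor on the resolution.
We use the bar resolution and $j[\sigma] = \tilde{\sigma} - 1$, where $\tilde{\sigma} \in \Gal(k_S/k)$ lifts $\sigma$.
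Then
\[
\alpha[\sigma | \sigma'] = \tilde{\sigma} \tilde{\sigma}' - \widetilde{\sigma \sigma'}
= \tilde{\sigma} \tilde{\sigma}' \, \widetilde{\sigma \sigma'}^{\,-1} - 1 \quad \text{in } Y.
\]
So $\alpha$ is the factor set of the Galois-theoretic extension of $G$ by $X$.
By the theorem of Shafarevich and Weil \cite[Chapter XV]{AT}, its class is the image of the fundamental class.

(iii)
By (i), (ii) and Tate's theorem, cup product with $\alpha$ gives isomorphisms $\hat{H}^i(H, \Z_p) \simeq \hat{H}^{i + 2}(H, X)$.
Up to sign, these are the composites of the two connecting maps of \eqref{eq:XY}.
Hence $Y$ is cohomologically trivial, so it has projective dimension at most one.
As $X_{\Q} \simeq \Q_p$ with trivial action, we have $Y_{\Q} \simeq Q$.
The kernel in question is thus projective of constant rank $n$ over the semilocal ring $R$.
\end{proof}

\subsection{The determinant form of $Y$}

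Let $K_{\infty}$ be the cyclotomic $\Z_p$-extension of $K$, and put $\Lambda = \Z_p[[\Gal(K_{\infty}/k)]]$.
Let $\kappa : \Gal(K_{\infty}/k) \to 1 + 2p\Z_p$ be the projection of the cyclotomic character.
The $p$-adic $L$-functions come from a pseudo-measure $\zeta_S$ \cite{DR80}.
That is, $(g - 1) \zeta_S \in \Lambda$ for all $g \in \Gal(K_{\infty}/k)$, and
\[
\psi \kappa^s (\zeta_S) = 2^{-[k : \Q]} L_{p, S}(1 - s, \psi)
\]
for all characters $\psi$ of finite order.

\begin{prop}\label{prop:MC}
Under the hypotheses of Theorem \ref{thm:A}, there is a resolution
\[
0 \to R^n \xrightarrow{B} R^{n + 1} \xrightarrow{q} Y \to 0
\]
whose determinant form $\lambda : Y \to R$ satisfies
\begin{equation}\label{eq:lambda}
(1 - e_G) \lambda = \theta \pi, \qquad \lambda|_M = \theta \bn.
\end{equation}
Moreover, $\theta \in Q^{\times}$.
\end{prop}

\begin{proof}
We claim that $Y_{K_{\infty}}$ has a resolution $0 \to \Lambda^n \to \Lambda^{n + 1} \to Y_{K_{\infty}} \to 0$ with determinant form $\zeta_S \pi$.

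Let $p$ be odd.
Then $Y_{K_{\infty}}$ has projective dimension at most one \cite{RW02}, and $X_{K_{\infty}}$ is torsion.
So a resolution of this shape exists, and its determinant form is $\Theta \pi$ for some $\Theta$.
The class of $\Theta$ modulo $\Lambda^{\times}$ is the Euler characteristic of the complex $Y_{K_{\infty}} \to \Lambda$.
The equivariant main conjecture is the assertion that $\Theta \in \zeta_S \Lambda^{\times}$, and it was proved by Johnston and Nickel \cite[Theorem 1.1]{JN}.

For $k = \Q$ we give an argument which includes $p = 2$.
Choose a surjection $\Lambda^{n + 1} \to Y_{K_{\infty}}$.
By Proposition \ref{prop:Y}(iii), the induced surjection at each finite layer has a free kernel of rank $n$.
These kernels form a surjective system, so their limit is free of rank $n$ over $\Lambda$.
We now use two classical theorems.
\begin{itemize}
\item By Ferrero--Washington \cite{FW79}, the module $X_{K_{\infty}}$ is finitely generated over $\Z_p$, and $\zeta_S$ is a unit at every prime of height one containing $p$.
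(For $p = 2$, this uses that $k_S$ is totally real and that $\zeta_S$ includes the factor $1/2$.)
\item By the main conjecture over $\Q$ \cite{MW84, Wil90, Gre92}, in its form for the $S$-ramified module, $\zeta_S$ has valuation $\len (X_{K_{\infty}})_{\fq} - \len (\Z_p)_{\fq}$ at every other prime $\fq$ of height one.
\end{itemize}
Lemma \ref{lem:height1}, applied to \eqref{eq:XY}, gives the claim.

We tensor the resolution with $R$.
It stays exact because $Y_{\Q} \simeq Q$.
For $g \in \Gal(k_S/k)$, the value $\lambda(g - 1)$ is then the image of $(g - 1) \zeta_S$ in $R$.
Evaluating at the non-trivial characters gives the first formula in \eqref{eq:lambda}.

Let $g$ be the Artin symbol of $u \in M$.
Then $\log_p \kappa(g) = - \log_p N_{K/\Q} u_p$.
The element $\lambda(u)$ vanishes at the non-trivial characters, and its value at the trivial character is
\[
\lim_{s \to 0} (\kappa(g)^s - 1) \, 2^{-[k : \Q]} L_{p, S}(1 - s, 1)
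= - \log_p \kappa(g) \cdot 2^{-[k : \Q]} L^*_{p, S}(1, 1).
\]
This gives the second formula.
Finally, $\theta$ is invertible because $\lambda$ induces an isomorphism $Y_{\Q} \simeq Q$.
\end{proof}

\subsection{The ideal $\cR$}

Let $N$ be a finitely generated $R$-module.
For $\Psi \in \Hom_R(N, F_{i, \Q}/F_i)$ and $z \in \Hom_R(F_i, N)$, the composite $\Psi z$ has a trace in $Q/R$.
Let $\langle \Psi, z \rangle \in \Q_p/\Z_p$ be the coefficient of $1 \in G$ in this trace.
If $\Psi = (\hat{\xi}_j)_j$ and $z = (z_j)_j$, then $\langle \Psi, z \rangle = \sum_j \xi_j(z_j)$.
So the pairing identifies $\Hom_R(N, F_{i, \Q}/F_i)$ with the Pontryagin dual of the group of $i$-cochains.
By the symmetry of the trace,
\begin{equation}\label{eq:adjoint}
\langle d_i \Psi, z \rangle = \langle \Psi, z d_i \rangle \qquad (z \in \Hom_R(F_{i - 1}, N)).
\end{equation}

Let $P = R^l$, and let $b : P \to M$ be the surjection given by the $u_i$.
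We also write $\bn$ for $\bn b$.
In Definition \ref{defn:R}, the matrices $\Xi$ and $D_2^+$ amount to a pair of maps
\[
\Xi : P \to F_{2, \Q}, \qquad s : F_1 \to F_{2, \Q}
\]
with the following properties: $d_2 \Xi = 0$; $d_2 s d_2 = d_2$; and $\Xi \equiv \Psi b$ modulo $F_2$ for some $\Psi : M \to F_{2, \Q}/F_2$ such that $\langle \Psi, z \rangle = \inv(z)$ for all cocycles $z$.
We call such a pair {\it admissible}.
We attach to it the map
\begin{gather*}
T_{\Xi, s} : (P \oplus F_3 \oplus F_1)_{\Q} \to F_{2, \Q} \oplus Q, \\
T_{\Xi, s}(a, x, y) = (\Xi a + d_3 x + s y, \ \bn a + d_1 y),
\end{gather*}
and the lattice
\[
\cE_{\Xi} = \{ (a, x, 0) \in P \oplus F_3 \oplus F_1 \mid b a = 0, \ \Xi a + d_3 x = 0 \}.
\]

\begin{lem}\label{lem:choices}
Admissible pairs exist, and $\cR = \cD(T_{\Xi, s}, \cE_{\Xi})$.
This ideal does not depend on the admissible pair.
\end{lem}

\begin{proof}
The map $s$ exists because $Q$ is semisimple.
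We obtain $\Psi$ by extending $\inv$ from the cocycles to all cochains.
It kills the coboundaries, so $d_2 \Psi = 0$ by \eqref{eq:adjoint}.
For any lift $\Xi$ of $\Psi b$, the map $d_2 \Xi$ therefore takes values in $F_1 \cap \Ker d_1 = d_2 F_2$.
Correcting $\Xi$ by a map $P \to F_2$, we get $d_2 \Xi = 0$.

The images of $\bn$ and $d_1$ span $e_G Q$ and $(1 - e_G) Q$ respectively, and $F_{2, \Q} = d_3 F_{3, \Q} + s d_2 F_{2, \Q}$.
Hence $T_{\Xi, s}$ is surjective.
If $(a, x, y)$ lies in its kernel, then $\bn a = 0$ and $d_1 y = 0$.
Applying $d_2$ to the first component gives $y = d_2 s y = 0$.
It follows that $\cE_{\Xi}$ spans the kernel.
It consists of the elements of the kernel for which $a$, $x$ and $a \Gamma$ have coordinates in $R$.
By Lemma \ref{lem:gens}, these coordinates generate $\cE_{\Xi}^*$.
In the determinants defining $\cD(T_{\Xi, s}, \cE_{\Xi})$, a coordinate of $a$ or $x$ deletes the corresponding row, and a coordinate of $a \Gamma$ adds the corresponding column.
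We obtain exactly the minors in Definition \ref{defn:R}.

Let $(\Xi', s')$ be another admissible pair, with $\Xi' \equiv \Psi' b$.
Since $\Psi' - \Psi$ kills the cocycles, \eqref{eq:adjoint} shows that $\Psi' - \Psi = d_3 \Psi''$ for some $\Psi'' : M \to F_{3, \Q}/F_3$.
Lift $\Psi'' b$ to $\Upsilon : P \to F_{3, \Q}$.
Then $\Xi' - \Xi - d_3 \Upsilon$ takes values in $F_2 \cap \Ker d_2 = d_3 F_3$.
After changing the lift, we have $\Xi' = \Xi + d_3 \Upsilon$.
Note that $\Upsilon(\Ker b) \subset F_3$.
Next, $s' - s$ maps $\Ker d_1$ into $\Ker d_2$.
Hence $s' = s + d_3 \Upsilon_1 + \Upsilon_2 d_1$ for some $Q$-linear maps $\Upsilon_1$ and $\Upsilon_2$.
Therefore $T_{\Xi', s'}$ is obtained from $T_{\Xi, s}$ by composing with the unipotent automorphisms
\[
(a, x, y) \mapsto (a, x + \Upsilon a + \Upsilon_1 y, y), \qquad
(z, c) \mapsto (z + \Upsilon_2 (1 - e_G) c, c)
\]
of the source and the target.
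The first of them maps $\cE_{\Xi'}$ onto $\cE_{\Xi}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We first construct a presentation of $A$.
Take $B$ and $q$ as in Proposition \ref{prop:MC}.
Lift $b$ and $j$ through $q$ to maps $\tilde{b}$ and $\tilde{j}$ with values in $R^{n + 1}$, and put
\[
\beta : P \oplus F_1 \oplus R^n \to R^{n + 1}, \qquad \beta(a, y, w) = \tilde{b} a + \tilde{j} y + B w.
\]
Choose $\rho : R^{n + 1} \to F_1$ with $d_1 \rho = \pi q$.
Then $\rho \beta(a, y, w) - y$ is killed by $d_1$.
So there is a map $\beta' : P \oplus F_1 \oplus R^n \to F_2$ with
\[
d_2 \beta'(a, y, w) = \rho \beta(a, y, w) - y.
\]
We define
\begin{gather*}
T : P \oplus F_3 \oplus F_1 \oplus R^n \to F_2 \oplus R^{n + 1}, \\
T(a, x, y, w) = (d_3 x + \beta'(a, y, w), \ \beta(a, y, w)).
\end{gather*}

\begin{lem}\label{lem:pres}
The cokernel of $T$ is isomorphic to $A$.
\end{lem}

\begin{proof}
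Define $\Pi : F_2 \oplus R^{n + 1} \to Y$ by $\Pi(z, t) = q t + j(d_2 z - \rho t)$.
We have $\pi \Pi = 0$, so $\Pi$ takes values in $X$.
If $q t \in X$, then $\rho t = d_2 z$ for some $z$, and $\Pi(z, t) = q t$.
Hence the image of $\Pi$ is $X$.

From the definitions, $\Pi T(a, x, y, w) = b a$.
By \eqref{eq:CFT}, it remains to show that $\Ker \Pi$ lies in the image of $T$.
Let $\Pi(z, t) = 0$ and put $y = \rho t - d_2 z$.
Then $q t = j y$, so $t = \beta(0, y, w)$ for some $w$.
Moreover $d_2(z - \beta'(0, y, w)) = 0$.
Hence $(z, t) = T(0, x, y, w)$ for some $x$.
\end{proof}

Next we simplify $T$ over $Q$.
Choose $s_0 : Q \to F_{1, \Q}$ with $d_1 s_0 = 1 - e_G$.
The map $\rho - s_0 \pi q$ takes values in $d_2 F_{2, \Q}$, and it sends $Bw$ to $d_2 \beta'(0, 0, w)$.
Since $B$ is split injective over $Q$, there is a map $H : Q^{n + 1} \to F_{2, \Q}$ with
\[
d_2 H = \rho - s_0 \pi q, \qquad H B w = \beta'(0, 0, w).
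\]
Then $H \beta - \beta'$ does not involve $w$.
We define $\Xi$ and $s$ by
\[
(H \beta - \beta')(a, y, w) = \Xi a + s y.
\]
Applying $d_2$, we find
\begin{equation}\label{eq:d2}
d_2(\Xi a + s y) = y - s_0 d_1 y.
\end{equation}

\begin{lem}\label{lem:adm}
This pair $(\Xi, s)$ is admissible.
\end{lem}

\begin{proof}
By \eqref{eq:d2}, we have $d_2 \Xi = 0$ and $d_2 s d_2 = d_2$.
Since $HB$ takes values in $F_2$, the map $H$ induces $\Psi : Y \to F_{2, \Q}/F_2$.
Modulo $F_2$ we have $\Xi \equiv \Psi b$ and $s \equiv \Psi j$.
It suffices to show that $\langle \Psi, z \rangle = \inv(z)$ for all $2$-cocycles $z$ with values in $X$.

On $q^{-1}(X)$ we have $d_2 H = \rho$, which is integral.
So $d_2 \Psi$ vanishes on $X$, and $\langle \Psi, - \rangle$ factors through $H^2(G, X)$ by \eqref{eq:adjoint}.
By Proposition \ref{prop:Y}, this group is generated by $\alpha = j d_2$.
Now $\Psi \alpha \equiv s d_2$, and $s d_2$ is an idempotent endomorphism of $F_{2, \Q}$ whose image is isomorphic to $(\Ker d_1)_{\Q}$.
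This image has rank $r_1 - 1$ at each non-trivial character and rank $r_1$ at the trivial one.
The trace of $s d_2$ is therefore $r_1 - 1 + e_G$.
Hence $\langle \Psi, \alpha \rangle = 1/\# G = \inv(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:minors} and \ref{lem:pres}, we have $\Fitt_R(A) = \cD(T, \Ker T)$.
We compose $T$ with $x \mapsto -x$ on the source and with $(z, t) \mapsto (Ht - z, t)$ on the target.
The result is
\[
T'(a, x, y, w) = (\Xi a + d_3 x + s y, \ \beta(a, y, w)).
\]
An integral element of its kernel satisfies $b a + j y = 0$ in $Y$.
This implies $d_1 y = 0$, and then $y = 0$ by \eqref{eq:d2}.
Forgetting $w$ therefore identifies the lattice of these elements with $\cE_{\Xi}$.

The variable $w$ enters $T'$ only through $Bw$.
By the definition of the determinant form $\lambda$, we get $\Fitt_R(A) = \cD(T'', \cE_{\Xi})$, where
\[
T''(a, x, y) = (\Xi a + d_3 x + s y, \ \lambda(b a + j y)).
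\]
By \eqref{eq:lambda},
\[
\lambda(b a + j y) = \theta (\bn a + d_1 y) + \lambda j (e_G y).
\]
By \eqref{eq:d2}, the element $e_G y$ is obtained by applying $e_G d_2$ to the first component of $T''$.
So a unipotent automorphism of the target removes the term $\lambda j(e_G y)$.
We conclude that $\Fitt_R(A) = \theta \, \cD(T_{\Xi, s}, \cE_{\Xi})$.
This equals $\theta \cR$ by Lemmas \ref{lem:choices} and \ref{lem:adm}.
\end{proof}

\section{Computation of the local terms}\label{sec:closed}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C}.
We use the notation of \S \ref{ss:intro2}, so $k = \Q$ and $p$ is odd.
In particular $E_{\Sigma}$ is a lattice.

\subsection{The primes different from $p$}

\begin{lem}\label{lem:tame}
Let $v \in S \setminus \{p\}$.
Then $h_v \in Q^{\times}$, $\fu_v = (\nu_v, h_v)$ and $U_v \simeq \fu_v / h_v R$.
Every homomorphism from a lattice to $\fu_v / h_v R$ lifts to $\fu_v$.
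\end{lem}

\begin{proof}
Each value $\psi(h_v)$ is $1$ or $1 - v \psi(v)^{-1}$, so it is non-zero.
The $p$-part of $\# I_v$ divides $v - 1$.
Hence
\begin{equation}\label{eq:v-1}
(v - 1) e_v \in \nu_v R,
\end{equation}
which shows that $\fu_v = (\nu_v, h_v)$.

If $c \nu_v = h_v c'$ with $c, c' \in R$, then $(1 - e_v) c' = 0$, so $c' \in \nu_v R$.
It follows that
\[
\fu_v / h_v R \simeq \nu_v R / h_v \nu_v R \simeq \Z_p[G/I_v] / (\varphi_v - v).
\]
The last module is isomorphic to $U_v$, because the multiplicative group of a residue field is cyclic and $\varphi_v$ acts on it by the $v$-th power.
The lifting property follows from \eqref{eq:Ext}, as $h_v R \simeq R$.
\end{proof}

\subsection{The prime $p$}

At $p$ we use the element
\[
h_p = 1 - e_p \varphi_p^{-1} + \nu_p \in Q^{\times}
\]
of \cite{Gre07, AK23}.
Clearly $\fu_p = (\nu_p, h_p)$.

Let $m$ be the prime-to-$p$ part of the conductor of $K$.
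We put $L_n = \Q(\zeta_{m p^n})$ and $\widetilde{\Lambda} = \Z_p[[\Gal(L_{\infty}/\Q)]]$.
Let $\OO = \Z[\zeta_m] \otimes \Z_p$, with Frobenius automorphism $\varphi$.
Let $\cU$ be the inverse limit of the groups of semilocal principal units of $L_n$ above $p$.
For $u = (u_n)_{n \geq 1} \in \cU$, let $u_K \in U_p$ be its norm to $K$.

We recall Coleman's theory (\cite{Col79}, \cite[Chapter I, \S\S 2--3]{dS87}).
For each $u \in \cU$ there is a unique $c_u \in \OO[[T]]^{\times}$ with $c_u(\zeta_{p^n} - 1) = \varphi^n(u_n)$ for all $n \geq 1$.
It satisfies $N_{L_1/L_0}(u_1) = c_u(0)^{1 - \varphi^{-1}}$.
The series
\[
\ell_u(T) = \log c_u(T) - \frac{1}{p} \log c_u^{\varphi}((1 + T)^p - 1)
\]
lies in $\OO[[\Z_p^{\times}]] \cdot (1 + T)$, which is a free $\widetilde{\Lambda}$-module of rank one.
The map $u \mapsto \ell_u$ is $\widetilde{\Lambda}$-linear.
Its kernel and its cokernel are both isomorphic to the module $\mathbb{T}$ induced from the module $\Z_p(1)$ over the decomposition group at $p$.

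\begin{lem}\label{lem:Col}
There is a homomorphism $\Col : \cU \to \widetilde{\Lambda}$, with kernel and cokernel isomorphic to $\mathbb{T}$, such that
\[
\cL_p(u_K) = (1 - e_p \varphi_p^{-1}) \Col(u) \quad \text{in } Q.
\]
Moreover, $\cL_p(U_p^{I_p}) = \nu_p R$.
\end{lem}

\begin{proof}
Let $d$ run over the divisors of $m$ which are divisible by every prime factor of $m$.
Let $\psi$ be a character of $\Gal(L_n/\Q)$ whose conductor has $p$-part exactly $p^n$, where $n \geq 0$.
For $z \in L_n \otimes \Q_p$, write $(z | \psi) = \sum_{\sigma} \psi(\sigma)^{-1} \sigma(z) \in \overline{\Q}_p$.
The formula for imprimitive Gauss sums gives
\begin{equation}\label{eq:Gauss}
\tau(\psi) = \prod_{v \mid m, \ v \nmid f_{\psi}} (- \psi(v)^{-1}) \sum_{a \in (\Z/f_{\psi})^{\times}} \psi(a)^{-1} \zeta_{f_{\psi}}^a
\end{equation}
and
\begin{equation}\label{eq:resolvent}
\frac{d}{m} (\zeta_{d p^n} | \psi) =
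\begin{cases}
\tau(\psi) & (d p^n = n_{\psi}), \\
0 & (\text{otherwise}).
\end{cases}
\end{equation}
For $n = 0$, the number $\tau(\psi)$ is a $p$-adic unit.
So for any $a_d \in \Z_p^{\times}$, all resolvents of $\sum_d a_d \zeta_d$ are units, and this element generates $\OO$ over $\Z_p[\Gal(L_0/\Q)]$.
We apply this after specializing at each power of the Teichm\"uller character.
Nakayama's lemma then shows that
\[
\mathbf{e}(T) = \sum_d \frac{d}{m} \zeta_d (1 + T)^{1/d}
\]
is a $\widetilde{\Lambda}$-basis of $\OO[[\Z_p^{\times}]] \cdot (1 + T)$.
We define $\Col$ by $\ell_u = \Col(u) \mathbf{e}$.

We have $\varphi^{-n} \mathbf{e}(\zeta_{p^n} - 1) = \sum_d \frac{d}{m} \zeta_{d p^n}$.
Hence \eqref{eq:resolvent} gives
\[
(\varphi^{-n} \ell_u(\zeta_{p^n} - 1) | \psi) = \psi(\Col(u)) \tau(\psi).
\]
If $n \geq 1$, the left side is $(\log u_n | \psi)$, because the second term of $\ell_u$ contributes an element of $L_{n - 1} \otimes \Q_p$.
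If $n = 0$, the left side is $(1 - \psi(p)/p) (\log c_u(0) | \psi)$, and
\[
(\log N_{L_1/L_0} u_1 | \psi) = (1 - \psi(p)^{-1}) (\log c_u(0) | \psi).
\]
Resolvents of logarithms are compatible with norms, so the formula for $\cL_p(u_K)$ follows.

The extension $L_0/K^{I_p}$ is unramified at $p$.
So $U_p^{I_p}$ consists of the norms of the principal units $u$ of $\OO$.
The value of $\cL_p$ on such a norm vanishes at the characters ramified at $p$.
At any other character $\psi$ it equals
\[
\# I_p \cdot ((1 - \varphi/p) \log u \, | \, \psi) / \tau(\psi).
\]
Since $p$ is odd, $(1 - \varphi/p) \log u$ runs over $\OO = \Z_p[\Gal(L_0/\Q)] \, \mathbf{e}(0)$.
By \eqref{eq:resolvent}, this proves the last assertion.
\end{proof}

\begin{prop}\label{prop:wild}
Let $\chi$ be a character of $\Delta$.
Then $\cL_p$ maps $U_p^{\chi}$ into $\fu_p^{\chi}$ and induces a surjection $U_p^{\chi} \to (\fu_p / h_p R)^{\chi}$.
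The kernel $V_0$ of this surjection has a resolution
\[
0 \to (R^{\chi})^n \to (R^{\chi})^{n + 1} \to V_0 \to 0
\]
with determinant form $h_p^{-1} \cL_p$.
\end{prop}

\begin{proof}
{\it Case 1: $\chi$ is trivial on $\Delta \cap I_p$.}
The prime-to-$p$ part of the inertia group acts on $\mathbb{T}$ and on the torsion of $U_p$ through the Teichm\"uller character.
Hence $U_p^{\chi}$ is torsion-free, so $\cL_p$ is injective on it.
For the same reason, $\Col$ induces a surjection $\cU \to R^{\chi}$.

Let $w \mid p$ be a prime of $K$.
By local class field theory, a principal unit of $K_w$ is a universal norm from $L_{\infty}$ if and only if its norm to $\Q_p$ is $1$.
Also, the norms to $\Q_p$ of the principal units of $K_w$ form the group $(1 + p\Z_p)^{\# I_p}$.
This whole group is already obtained from the units fixed by $I_p$.
Therefore $U_p$ is generated by $U_p^{I_p}$ and the elements $u_K$.
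By Lemma \ref{lem:Col}, $\cL_p$ is an isomorphism $U_p^{\chi} \simeq \fu_p^{\chi}$.
In particular $h_p^{-1} \cL_p$ is an isomorphism $V_0 \simeq R^{\chi}$.

{\it Case 2: $\chi$ is non-trivial on $\Delta \cap I_p$.}
Then $\nu_p^{\chi} = 0$, $h_p^{\chi} = 1$ and $\fu_p^{\chi} = R^{\chi}$.
We must find a resolution of $U_p^{\chi}$ with determinant form $\cL_p$.

The semilocal Iwasawa cohomology of $\Z_p(1)$ over $L_{\infty}$ is computed by a complex of finitely generated projective $\widetilde{\Lambda}$-modules in degrees $0, 1, 2$.
Its base change to $R$ computes the semilocal cohomology over $K$ \cite[Proposition 1.6.5]{FK06}.
At both levels $H^0$ vanishes, and the inertia group acts trivially on $H^2$ and on the quotient of $H^1$ by the units.
These modules therefore have trivial $\chi$-component.
We obtain a resolution
\[
0 \to (\widetilde{\Lambda}^{\chi})^n \to (\widetilde{\Lambda}^{\chi})^{n + 1} \to \cU^{\chi} \to 0
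\]
whose base change to $R^{\chi}$ is a resolution of $U_p^{\chi}$, by way of $u \mapsto u_K$.
The kernel and the cokernel of $\Col$ are isomorphic.
By Lemma \ref{lem:height1}, we may therefore arrange that the determinant form is $\Col$.
By Lemma \ref{lem:Col}, its base change is $\cL_p$.
\end{proof}

\begin{lem}\label{lem:Leopoldt}
Put $h = \prod_{v \in S} h_v$.
Then $h_p^{-1} \cL_p(h \eta) \in (1 - e_G) \theta R^{\times}$.
\end{lem}

\begin{proof}
Let $\psi \neq 1$.
By Leopoldt's formula for $L_p(1, \psi)$ \cite[Theorem 5.18]{Was97} and \eqref{eq:Gauss},
\[
\psi(\cL_p(\eta)) = - L_p(1, \psi) \prod_{v \mid m, \ v \nmid f_{\psi}} (- \psi(v)).
\]
For the primes $v$ in this product, $- \psi(v) \psi(h_v) = v (1 - \psi(v)/v)$.
For the other $v \mid m$, we have $\psi(h_v) = 1$.
Hence
\[
h_p^{-1} \cL_p(h \eta) = - 2 (1 - e_G) \theta \prod_{v \mid m} (1 + (v - 1) e_v).
\]
Each factor of the last product lies in $R$ by \eqref{eq:v-1}.
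It is a unit, since its character values are $1$ or $v$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:B} and \ref{thm:C}}

It suffices to prove Theorem \ref{thm:C}.
We fix $\chi \neq 1$, take $\chi$-components throughout, and omit $\chi$ from the notation.
Thus $e_G = 0$.

Let $A_{\Sigma}$ be the quotient of $A$ by the classes of the primes above $\Sigma$.
For any finitely generated module, the $i$-th Fitting ideal is the sum of the initial Fitting ideals of its quotients by $i$ elements.
This is seen by appending $i$ rows to a presentation matrix.
Every ideal class contains infinitely many primes of degree one.
Hence $\Fitt_{i, R}(A) = \sum_{\Sigma} \Fitt_R(A_{\Sigma})$, and it is enough to prove that
\begin{equation}\label{eq:goal}
\Fitt_R(A_{\Sigma}) = \sum_J \sum_{\Phi} \fu_{S \setminus J} \cdot (\cL_J \wedge \Phi)(\eta_{\Sigma}).
\end{equation}

On our component $\pi : Y \to R$ is surjective, so $Y = X \oplus R y$ with $\pi(y) = 1$.
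By Proposition \ref{prop:MC}, the module $X \simeq Y/Ry$ is finite and has a square presentation matrix of determinant $\lambda(y) = \theta$.
We identify the module of divisors above $\Sigma$ with $R^{\Sigma}$, using the chosen primes.
Class field theory gives an exact sequence
\[
0 \to E_{\Sigma} \to U \oplus R^{\Sigma} \to X \to A_{\Sigma} \to 0.
\]

By Lemma \ref{lem:tame} and Proposition \ref{prop:wild}, we have $U/V_0 \simeq \bigoplus_{v \in S} \fu_v / h_v R$, and $\fu_v / h_v R$ is generated by $\nu_v$.
Choose $b_v \in U_v$ mapping to $\nu_v$.
These elements define a surjection
\[
V = V_0 \oplus R^{\Sigma} \oplus R^S \to U \oplus R^{\Sigma}.
\]
The composite $V \to X$ has cokernel $A_{\Sigma}$.
Its kernel is the preimage of $E_{\Sigma}$, which we identify with the lattice
\[
L = \{ (u, (a_v)_v) \in E_{\Sigma} \oplus R^S \mid \cL_v(u) \equiv \nu_v a_v \bmod h_v R \text{ for all } v \in S \}.
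\]
Here $(u, (a_v)_v)$ corresponds to $(u_p - a_p b_p, \operatorname{div} u, (a_v)_v) \in V$.

Let $(\epsilon_v)_v$ be the standard basis of $R^S$, and put
\[
x = h \eta_{\Sigma} \wedge \bigwedge_{v \in S} \epsilon_v \in \bigwedge\nolimits^{1 + i + \# S} L_{\Q}.
\]
The divisor of $\eta$ is zero, and the divisors of the $\varpi_j$ form the standard basis of $R^{\Sigma}$.
So the determinant form of $V$ sends $x$ to $\pm h_p^{-1} \cL_p(h \eta)$.
This lies in $\theta R^{\times}$ by Lemma \ref{lem:Leopoldt}.
By Lemma \ref{lem:shift}, $\Fitt_R(A_{\Sigma})$ is generated by the values at $x$ of exterior products of elements of $L^*$.

By Lemma \ref{lem:gens}, the module $L^*$ is generated by $E_{\Sigma}^*$ and the forms
\[
a_v, \qquad \mu_v = h_v^{-1} (\cL_v - \nu_v a_v) \qquad (v \in S).
\]
Consider an exterior product of distinct such generators.
Only $a_v$ and $\mu_v$ can be non-zero on $\epsilon_v$.
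So the value at $x$ vanishes unless, for each $v$, at least one of the two occurs.
We distribute the factor $h = \prod_v h_v$ of $x$ among the primes $v$.
There are three cases.
\begin{itemize}
\item If only $a_v$ occurs, it is paired with $\epsilon_v$, and $v$ contributes the scalar $h_v$.
\item If only $\mu_v$ occurs, it is paired with $\epsilon_v$, and $v$ contributes the scalar $- \nu_v$.
\item If both occur, then $h_v \, a_v \wedge \mu_v = a_v \wedge \cL_v$, and $v$ contributes the form $\cL_v$.
\end{itemize}
Let $J$ be the set of primes in the third case, and let $\Phi$ be the product of the factors taken from $E_{\Sigma}^*$.
The value at $x$ is
\[
\pm \Big( \prod_{v \in S \setminus J} c_v \Big) (\cL_J \wedge \Phi)(\eta_{\Sigma}), \qquad c_v \in \{ h_v, \nu_v \},
\]
and every such expression occurs.
Since $\fu_v = (\nu_v, h_v)$, this proves \eqref{eq:goal}.
\qed

\section{Circular units and Fitting ideal}\label{sec:appl}

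In this section we prove Theorem \ref{thm:D}.

Let $K$ be a real abelian field, let $p$ be odd, and let $\chi \neq 1$.
For $n > 1$, put $K(n) = K \cap \Q(\zeta_n)$.
The module $C^{\chi}$ is generated by the $\chi$-components of the numbers $N_{\Q(\zeta_n)/K(n)}(1 - \zeta_n)$.
The distribution relations, applied one character at a time, give
\begin{equation}\label{eq:circ}
(1 - e_G) N_{\Q(\zeta_n)/K(n)}(1 - \zeta_n) = \nu_{\Gal(K/K(n))} \prod_{v \mid n} (1 - e_v \varphi_v^{-1}) \, \eta.
\end{equation}
Let $J \subsetneq S$, and let $n$ be a high power of $\prod_{v \in S \setminus J} v$.
Then $\Gal(K/K(n))$ is generated by the $I_v$ with $v \in J$, so its norm element divides $\prod_{v \in J} \nu_v$.
For $J = S$, that product kills $\eta$.
Hence $(\fu_S \eta)^{\chi} \subset C^{\chi}$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $h_F$ be the class number of $F$ and $\varepsilon > 1$ its fundamental unit.
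For a prime $v_j \equiv 1 \bmod p$, let $K_j$ be the subfield of $\Q(\zeta_{v_j})$ of degree $p$.
By the Chebotarev density theorem, there are infinitely many ways to choose primes $v_1, \dots, v_t$ successively as follows.
\begin{itemize}
\item The prime $v_1$ splits completely in $F(\zeta_p)$, but not in $F(\zeta_p, \varepsilon^{1/p})$.
\item For $j \geq 2$, the prime $v_j$ splits completely in $F K_1 \cdots K_{j - 1}(\zeta_p, v_1^{1/p}, \dots, v_{j - 1}^{1/p})$.
\end{itemize}
We put $K = F K_1 \cdots K_t$ and $H = \Gal(K/F) = \prod_j I_{v_j}$, so that $R^{\chi} = \Z_p[H]$.

Each $v_j$ splits completely in $F$ and in $K_i$ for $i \neq j$.
Therefore
\begin{equation}\label{eq:split}
\fu_{v_j}^{\chi} = \nu_{v_j} R^{\chi} \oplus (1 - e_{v_j}) R^{\chi}.
\end{equation}
Any other $v \in S$ is ramified in $F$ or unramified in $K$, so $\fu_v^{\chi} = R^{\chi}$.
The $\chi$-component of \eqref{eq:circ} vanishes unless $F \subset K(n)$.
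In that case $\Gal(K/K(n))$ is the product of the $I_{v_j}$ with $v_j \nmid n$.
It follows that $C^{\chi} = (\fu_S \eta)^{\chi}$.
Thus $\fT^{\chi}$ is the first sum in Theorem \ref{thm:B}, and it is contained in $\Fitt_{R^{\chi}}(A^{\chi})$.

(i)
We regard $\chi$ as a character of $G$ which is trivial on $H$.
Then $\chi(\fu_{v_j}) = p \Z_p$.
Dirichlet's class number formula gives $e_{\chi} \eta = - h_F p^{-t} \varepsilon$.
For $\phi \in \Hom_R(E, R)$, the element $\phi(\varepsilon)$ is fixed by $H$, so it is divisible by $\nu_H$.
Hence $\chi(\phi(\eta)) \in \Z_p$, and
\[
\chi(\fT^{\chi}) \subset p^t \Z_p.
\]
In the same way, \eqref{eq:split} shows that $\cL_{v_1}(\varepsilon) = a \nu_H$ in $\fu_{v_1}^{\chi}$, for some $a \in \Z_p$.
By the choice of $v_1$, the image of $\varepsilon$ in $U_{v_1}$ is not a $p$-th power, so $a$ is a unit.
Then $\chi(\cL_{v_1}(\eta)) = - h_F a$ is a unit.
The term of Theorem \ref{thm:B} with $v = v_1$ now gives
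\begin{equation}\label{eq:aug}
\chi(\Fitt_{R^{\chi}}(A^{\chi})) \supset p^{t - 1} \Z_p.
\end{equation}
This proves (i).

(ii)
Up to the involution of $\Z_p[H]$, which does not affect the argument, we have
\[
(E^{\chi}/C^{\chi})^{\vee} \simeq (C^{\chi})^* / (E^{\chi})^*.
\]
By \eqref{eq:split}, the module $C^{\chi} \simeq \fu_S^{\chi}$ is a direct sum of $2^t$ non-zero lattices.
So $(C^{\chi})^*$ needs at least $2^t$ generators over the local ring $R^{\chi}$.

The minimal number of generators of $(E^{\chi})^*$ is the dimension of $(E^{\chi}/p)^H$.
There is an exact sequence
\[
0 \to (E^{\chi})^H / p \to (E^{\chi}/p)^H \to H^1(H, E^{\chi}),
\]
whose first term has dimension one.
The group $H^1(H, \OO_K^{\times})$ is the group of $H$-invariant principal ideals modulo the principal ideals of $F$.
Since $p \nmid h_F$, it embeds into the group of $H$-invariant ideals modulo the ideals of $F$.
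The $\chi$-component of the latter is $(\Z/p)^t$.
Hence $(E^{\chi})^*$ is generated by $t + 1$ elements.

It follows that $(E^{\chi}/C^{\chi})^{\vee}$ needs at least $2^t - t - 1$ generators.
Its Fitting ideal therefore lies in that power of the maximal ideal, and $\chi$ maps it into $p^{2^t - t - 1} \Z_p$.
For $t \geq 3$ we have $2^t - t - 1 > t - 1$.
Comparing with \eqref{eq:aug} proves (ii).
\end{proof}

\end{document}
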